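\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{{\bf r}}
\newcommand{\yy}{{\bf y}}
\newcommand{\oo}{{\bf 0}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}

\begin{document}

\title{Exact long-time density of the $A+B\rightarrow\emptyset$ reaction\\
in a quenched random shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lattice reaction $A+B\rightarrow\emptyset$ with equal initial densities
$n_0$ in a quenched random layered flow is analysed without perturbation
theory. For every finite positive reaction rate we prove that the density in a
given flow is asymptotically $(n_0Q_t/\pi)^{1/2}$, where $Q_t$ is the
probability that two non-interacting particles released at one site are together
at time $t$. A corresponding relation holds for a general class of
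incompressible flows. In two dimensions we obtain the decay $t^{-5/8}$ and an
exact expression for its universal amplitude in terms of Brownian local times.
The amplitude is strictly larger than the first-order renormalization group
estimate, and the density in a single layer is not self-averaging. In three
dimensions we prove the law $t^{-3/4}(\ln t)^{-1/4}$, including its prefactor.
\end{abstract}

\section{Introduction}

When two diffusing species annihilate in pairs, the particles that survive for a
long time are those that were locally in excess at the start. For equal
uncorrelated initial densities $n_0$ and diffusion constant $D$ this mechanism
gives the density
\begin{equation}
n(t)\simeq (n_0/\pi)^{1/2}(8\pi Dt)^{-d/4} \label{TW}
\end{equation}
in dimensions $d<4$ \cite{OZ,TW}. (The symbol $\simeq$ means that the ratio of
the two sides tends to one as $t\to\infty$.) A field-theoretic derivation is due
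to Lee and Cardy \cite{LC}, and Bramson and Lebowitz \cite{BL1,BL2} have given a
rigorous analysis for instantaneous reactions.

A flow stretches the A-rich and B-rich domains and thereby speeds up the decay.
This has been studied for a linear shear \cite{HB} and, with the renormalization
group, for random planar flows \cite{DP}. Here we consider the layered flow of
Matheron and de Marsily \cite{MdM}, in which the velocity $v(\yy)$ at
$\rr=(x,\yy)$ points along the $x$-axis and is a quenched, uncorrelated function
of $\yy$ with mean zero and variance $f$. For $d<3$ the averaged mean square
displacement along the flow grows like $\sigma^2t^{(5-d)/2}$ \cite{BGKPR}.
Oerding \cite{Oer} studied the reaction in this flow by renormalized field theory
and found
\begin{equation}
n(t)\simeq A\,\bigl(2\pi^{3/2}(8\pi D)^{(d-1)/2}\sigma\bigr)^{-1/2}
n_0^{1/2}\,t^{-(d+3)/8},\qquad
A=1+\frac{\epsilon}{8}(3\ln2-1)+O(\epsilon^2), \label{oer}
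\end{equation}
with $\epsilon=3-d$, as well as a logarithmic correction at $d=3$.

The only physical case of (\ref{oer}) is $\epsilon=1$, where the expansion has no
small parameter. To our knowledge no further term has been calculated, and not
even the exponent has been proved for the particle system. The available rigorous
results for this flow concern non-interacting particles. They include scaling
limits for random walks in random scenery \cite{KS}, a local limit theorem for
the averaged propagator in $d=2$ \cite{CGPS} and a quenched invariance principle
in $d=3$ \cite{Ng}.

In this paper the long-time density of the lattice model of \cite{Oer} is
determined rigorously in both physical dimensions. Let $n_v(\rr,t)$ be the mean
density of either species in a fixed flow, let $\E$ denote the average over all
randomness, and put $n(t)=\E\,n_v(\oo,t)$. From the propagator $p_t(\rr,\rr')$ of
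a single particle in the fixed flow we form
\begin{equation}
Q_t=\sum_\rr p_t(\rr,\oo)^2,\qquad q(t)=\E\,Q_t . \label{Q}
\end{equation}
Our basic result is that, for every reaction rate $0<k<\infty$,
\begin{equation}
\E\,\Bigl|\,n_v(\oo,t)-\sqrt{n_0Q_t/\pi}\,\Bigr|=o\bigl(\sqrt{q(t)}\bigr).
\label{main}
\end{equation}
It holds for any incompressible flow satisfying conditions (i)--(iii) of
section~\ref{model}.

For the layered flow in $d=2$ the consequences are as follows. Take two
independent Brownian paths with generator $\partial_y^2$, both starting at $0$,
and condition them to meet at time $1$. Let $\langle\cdots\rangle_\circ$ be the
average over the paths and $\Lambda(y)=L(y)-L'(y)$ the difference of their local
times (occupation densities) up to time $1$. With an independent white noise
$\dd W$ define
\begin{equation}
\mathcal F(\kappa)=\Bigl\langle\exp\Bigl(\iu\kappa\int\Lambda(y)\,\dd W(y)\Bigr)
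\Bigr\rangle_\circ,\qquad
R=\frac{\sigma_0}{\sqrt\pi}\int_{-\infty}^{\infty}\mathcal F(\kappa)\,\dd\kappa,
\qquad\sigma_0^2=\frac4{3\sqrt\pi}. \label{R}
\end{equation}
Then $R$ is a positive random variable with finite moments, and with
$\sigma^2=\sigma_0^2fD^{-1/2}$
\begin{equation}
n(t)\simeq A\,\bigl(2\pi^{3/2}(8\pi D)^{1/2}\sigma\bigr)^{-1/2}n_0^{1/2}\,t^{-5/8},
\qquad A=\E\sqrt R . \label{d2}
\end{equation}
The number $A$ depends on no parameter of the model, and it satisfies
\begin{equation}
A\ge\left(\frac{48\sqrt2\,\pi}{125\,(4-\pi)}\right)^{1/4}=1.187\ldots,
\label{bound}
\end{equation}
whereas the first-order formula in (\ref{oer}) gives $1.135$. In $d=3$ we prove
the law predicted in \cite{Oer},
\begin{equation}
n(t)\simeq\frac{n_0^{1/2}}{2\sqrt2\,\pi}\,(Dt)^{-3/4}
\bigl(2fD^{-2}\ln t\bigr)^{-1/4}. \label{d3}
\end{equation}
The density in a single layer obeys
\begin{equation}
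\frac{n_v(\oo,t)}{n(t)}\longrightarrow
\begin{cases}\sqrt R/A&\text{in distribution }(d=2)\\
1&\text{in mean }(d=3),\end{cases}\label{fluct}
\end{equation}
and the limit in $d=2$ has non-zero variance.

Section~\ref{model} describes the particle system and states the conditions for
(\ref{main}). The long-time behaviour of $Q_t$ in the layered flow is found in
section~\ref{free}. In section~\ref{diff} we estimate the effect of the reaction
on the density difference and on the coexistence of the two species. These
estimates are combined in section~\ref{decay} to prove
(\ref{main})--(\ref{fluct}), and section~\ref{concl} contains a discussion.

\section{The model}\label{model}

Particles occupy the sites $\rr=(x,\yy)$ of $\mathbb Z\times\mathbb Z^{d-1}$
without exclusion. Each particle hops to each neighbouring site at rate $D$ and,
in addition, to $(x+\operatorname{sgn}v(\yy),\yy)$ at rate $|v(\yy)|$. Every AB
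pair on a common site annihilates at rate $k$. The initial occupation numbers
$a_0(\rr)$ and $b_0(\rr)$ are independent Poisson variables with mean $n_0$.

The $v(\yy)$ are independent and identically distributed, with mean zero and
variance $0<f<\infty$. We assume that their law has a density which is bounded
away from zero on some interval. This includes the Gaussian flow of \cite{Oer}.
We set $D=1$ and recover the general case by $t\to Dt$, $f\to f/D^2$,
$k\to k/D$. The average at fixed flow is written $\E_v$. By the symmetry between
the species, $n_v(\rr,t)=\E_va_t(\rr)=\E_vb_t(\rr)$. The letters $c$ and $C$
denote positive constants which may change from line to line.

The proof of (\ref{main}) uses only the following properties of the motion of a
single particle. Put $\tilde Q_t=\sum_\rr p_t(\oo,\rr)^2$.
\begin{enumerate}
\item[(i)] The particle performs a non-explosive Markov jump process whose random
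rates have a translation invariant law. The flow is incompressible, i.e.\
$\sum_\rr p_t(\rr,\rr')=1$.
\item[(ii)] There is a $\nu\ge0$ with $q(\lambda t)/q(t)\to\lambda^{-2\nu}$ for
all $\lambda>0$, and $\tilde Q_t/q(t)$ is uniformly integrable as $t\to\infty$.
\item[(iii)] There is a non-random, non-increasing bound
$p_t(\rr,\rr')\le\gamma(t)$ with
$t^{-1}\int_0^t\gamma(s)\,\dd s=o(\sqrt{q(t)})$.
\end{enumerate}
By (i) and Jensen's inequality $Q_t$ is non-increasing in $t$. By (iii)
$q(t)\le\gamma(t)\to0$.

We use a construction in which the paths are drawn in advance, as in \cite{CRS}.
Given the flow, every particle receives an independent free path $X_i(s)$, and
every AB pair an independent Poisson clock of rate $k$. An \emph{encounter} is a
ring of the clock at a time when the two free paths are at the same site. If both
particles are alive at an encounter they are removed, and otherwise nothing
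happens.

To see that this is well defined, note that by (i) the free paths of each species
have density $n_0$ at all times. A given particle therefore has on average
$kn_0t$ encounters in $[0,t]$. Likewise, the mean number of chains of $j$ further
distinct particles linked to it by encounters at decreasing times is
$(kn_0t)^j/j!$. A chain in which a particle is repeated can be shortened. Hence
the fate of each particle up to time $t$ is decided by finitely many encounters.

Translation invariance will be used in the form
\begin{equation}
\E\sum_\rr h(\oo,\rr)=\E\sum_\rr h(\rr,\oo), \label{mt}
\end{equation}
valid for any random $h\ge0$ whose law is invariant under a simultaneous shift of
both arguments. For example, $\E\tilde Q_t=q(t)$. Equation (\ref{mt}) also shows
that the mean number per site of particles or encounters of a given kind does not
depend on which of their positions is used to count them.

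\section{Collision probability of non-interacting particles}\label{free}

In this section we verify (i)--(iii) for the layered flow in $d=2,3$ and find the
limit law of $Q_t$.

The transverse motion $Y_s$ is a simple random walk which does not depend on the
flow. Its propagator $g_t(\yy)$ satisfies
$g_t(\yy)\le g_t(\oo)=(4\pi t)^{-(d-1)/2}(1+O(1/t))$. Let $\ell(\yy)$ be the time
spent by $Y$ in layer $\yy$ during $[0,t]$. Given $Y$, the displacement along $x$
is the sum of a simple random walk and an independent term whose law depends only
on $\ell$ and $v$. It follows that
\begin{equation}
p_t(\rr,\rr')\le\gamma(t)=C(1+t)^{-d/2}. \label{gamma}
\end{equation}
Running $Y$ backwards does not change $\ell$, so that
$p_t((x,\yy),\oo)=p_t(\oo,(-x,\yy))$. This proves (i) and shows that
$Q_t=\tilde Q_t$ is the collision probability of two particles released at the
origin.

A Fourier transformation in $x$ turns the flow into an imaginary random potential
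for $Y$ (compare \cite{LeD}). Layer $\yy$ contributes the factor
$\exp\{\ell(\yy)[\iu v(\yy)\sin\xi-(2+|v(\yy)|)(1-\cos\xi)]\}$. Parseval's
formula then gives
\begin{equation}
Q_t=g_{2t}(\oo)\int_{-\pi}^{\pi}\frac{\dd\xi}{2\pi}F_t(\xi), \label{QF}
\end{equation}
\begin{equation}
F_t(\xi)=\Bigl\langle\exp\sum_\yy\Bigl\{\iu\sin\xi\;v(\yy)\Xi(\yy)
-(1-\cos\xi)(2+|v(\yy)|)(\ell(\yy)+\ell'(\yy))\Bigr\}\Bigr\rangle_\circ .
\label{F}
\end{equation}
Here $\Xi=\ell-\ell'$, and $\langle\cdots\rangle_\circ$ is the average over two
independent walks $Y,Y'$ from the origin conditioned on $Y_t=Y_t'$. We call such
a pair a loop. Since $F_t$ is a sum of squared moduli,
\begin{equation}
0\le F_t(\xi)\le\ee^{-4t(1-\cos\xi)} . \label{F1}
\end{equation}

Three elementary facts will be needed. First, relative to the free walk, whose
average we write as $\langle\cdots\rangle$, each half of a loop has the bounded
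density
\begin{equation}
g_t(Y_t)/g_{2t}(\oo)\le C . \label{ac}
\end{equation}
Second, ordering three times and using the Markov property gives
\begin{equation}
\Bigl\langle\sum_\yy\ell(\yy)^3\Bigr\rangle\le
6t\Bigl(\int_0^tg_s(\oo)\,\dd s\Bigr)^2\le
\begin{cases}Ct^2&(d=2)\\ Ct\ln^2t&(d=3).\end{cases}\label{l3}
\end{equation}
Third, the single-layer average $\chi(u,z)=\E\exp(\iu uv-z|v|)$ satisfies
$|\chi(u,z)|\le\exp(-c\min(u^2,1))$ for all real $u$ and all $z\ge0$. For $z>1$
this follows from $\E\,\ee^{-|v|}<1$. For $z\le1$ the law of $v$ weighted by
$\ee^{-z|v|}$ dominates a fixed multiple of the uniform law on an interval of
length $2l$, say, so that $|\chi|\le1-c(1-|\sin(lu)/(lu)|)$. Applying this to
(\ref{F}) we obtain
\begin{equation}
\E F_t(\xi)\le\ee^{-4t(1-\cos\xi)}\Bigl\langle\exp\Bigl(-c\sum_\yy
\min\bigl(\Xi(\yy)^2\sin^2\xi,1\bigr)\Bigr)\Bigr\rangle_\circ . \label{F2}
\end{equation}

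The relevant wave numbers are of order $1/w_t$, where
\begin{equation}
w_t=f^{1/2}t^{3/4}\quad(d=2),\qquad w_t=(ft\ln t/\pi)^{1/2}\quad(d=3).
\end{equation}
We first find the limit of $F_t(\kappa/w_t)$ and then show that larger wave
numbers are negligible. Below, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$
scalar product and norm in the transverse variable, and $\Xi_1,\Xi_2,\ldots$
belong to independent loops.

\medskip\noindent\emph{Overlaps in $d=2$.}
The overlaps converge jointly in distribution,
\begin{equation}
t^{-3/2}(\Xi_i,\Xi_j)\longrightarrow(\Lambda_i,\Lambda_j), \label{ov2}
\end{equation}
where the $\Lambda_j$ are independent copies of the function in (\ref{R}). This
is the loop version of a result of \cite{KS}. To prove it, express the overlaps
through $\hat\ell(\theta)=\int_0^t\ee^{\iu\theta Y_s}\dd s$, for which
$\langle|\hat\ell(\theta)|^2\rangle\le t/(1-\cos\theta)$. By (\ref{ac}) the modes
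$|\theta|>K/\sqrt t$ contribute at most $C/K$ in mean to the left-hand side of
(\ref{ov2}). The same bound holds for the corresponding Brownian modes. The
remaining modes give a continuous functional of the rescaled loops, which are
random walk bridges of duration $2t$. The invariance principle for bridges,
followed by $K\to\infty$, yields (\ref{ov2}).

\medskip\noindent\emph{Overlaps in $d=3$.}
The law of large numbers for $I_t=\|\ell\|^2$ is classical \cite{Bol}, but we
need a rate. We have
\[
\langle I_t\rangle=2\int_0^t(t-s)g_s(\oo)\,\dd s=\frac{t\ln t}{2\pi}+O(t),
\]
and $I_t^2\le t\sum\ell^3$ gives $\langle I_t^2\rangle\le Ct^2\ln^2t$. Divide
$[0,t]$ into $N=\lceil\ln t\rceil$ equal parts. Then $I_t$ is a sum of $N$
independent copies of $I_{t/N}$ and a non-negative cross term. The sum has
variance at most $Ct^2\ln^2t/N$, and the cross term has mean
$\langle I_t\rangle-N\langle I_{t/N}\rangle=O(t\ln N)$.

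The mutual overlaps are smaller. For the two halves of one loop
\[
\langle(\ell,\ell')\rangle_\circ=\int_0^t\!\!\int_0^t
\frac{g_{s+u}(\oo)\,g_{2t-s-u}(\oo)}{g_{2t}(\oo)}\,\dd s\,\dd u\le Ct .
\]
For halves of different loops (\ref{ac}) bounds the mean overlap by
$C\int_0^t\!\int_0^tg_{s+u}(\oo)\,\dd s\,\dd u\le Ct$. The inequalities of
Chebyshev and Markov, with (\ref{ac}), now give for every $\eta>0$
\begin{equation}
{\rm Prob}_\circ\Bigl(\bigl|fw_t^{-2}(\Xi_i,\Xi_j)-\delta_{ij}\bigr|>\eta\Bigr)
\le C_\eta\frac{\ln\ln t}{\ln t}. \label{ov3}
\end{equation}

\medskip\noindent\emph{Small wave numbers.}
Fix $\kappa_1,\ldots,\kappa_m$ and put $\xi_j=\kappa_j/w_t$. Averaging over the
flow gives
\[
\E\prod_jF_t(\xi_j)=\ee^{-4t\sum_j(1-\cos\xi_j)}
\Bigl\langle\prod_\yy\chi(u_\yy,z_\yy)\Bigr\rangle_\circ
\]
with $u_\yy=\sum_j\Xi_j(\yy)\sin\xi_j$ and
$z_\yy=\sum_j(\ell_j(\yy)+\ell_j'(\yy))(1-\cos\xi_j)$. Since $t/w_t^2\to0$, the
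prefactor tends to one. Replacing all $z_\yy$ by zero changes the product by at
most $\E|v|\sum z_\yy=O(t/w_t^2)$. By (\ref{ac}) and (\ref{l3}),
$\max|u_\yy|\to0$ in probability, while $\sum u_\yy^2$ is tight by (\ref{ov2}) or
(\ref{ov3}). Using $\ln\chi(u,0)=-fu^2/2+o(u^2)$ we find
\begin{equation}
\E\prod_jF_t(\kappa_j/w_t)\longrightarrow\E\prod_j\mathcal F(\kappa_j)=
\begin{cases}
\bigl\langle\exp\bigl(-\tfrac12\|\sum_j\kappa_j\Lambda_j\|^2\bigr)
\bigr\rangle_\circ&(d=2)\\[2pt]
\exp\bigl(-\tfrac12\sum_j\kappa_j^2\bigr)&(d=3).
\end{cases}\label{mom}
\end{equation}
For $d=2$ the function $\mathcal F$ is that of (\ref{R}), and for $d=3$ we put
$\mathcal F(\kappa)=\ee^{-\kappa^2/2}$. In both cases $0\le\mathcal F\le1$,
because the two Brownian paths are independent and identically distributed once
their common end point is given. Bounded variables are determined by their
moments. Hence $\int_{-K}^KF_t(\kappa/w_t)\,\dd\kappa$ converges in distribution
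to $\int_{-K}^K\mathcal F\,\dd\kappa$ for every $K$.

It remains to prove
\begin{equation}
\lim_{K\to\infty}\limsup_{t\to\infty}\;
w_t\int_{K/w_t<|\xi|\le\pi}\E F_t(\xi)\,\dd\xi=0 . \label{tail}
\end{equation}

\medskip\noindent\emph{Large wave numbers in $d=3$.}
The range $|\xi|>t^{-2/5}$ is negligible by (\ref{F1}). By (\ref{ac}), (\ref{l3})
and (\ref{ov3}), the inequalities $\max|\Xi|\le t^{2/5}$ and
$f\|\Xi\|^2\ge w_t^2/2$ hold except with probability $O(\ln\ln t/\ln t)$. For
$|\xi|\le t^{-2/5}$ equation (\ref{F2}) therefore gives
\[
\E F_t(\xi)\le\ee^{-c\xi^2w_t^2}+C\,\frac{\ln\ln t}{\ln t}\,\ee^{-c\xi^2t}.
\]
The second term contributes $O(\ln\ln t/\sqrt{\ln t})$ to (\ref{tail}), and the
first is a Gaussian tail in $K$.

\medskip\noindent\emph{Large wave numbers in $d=2$.}
We show that for all $|\xi|\le\pi$
\begin{equation}
\E F_t(\xi)\le C\exp\bigl(-c\,|\xi w_t|^{1/3}\bigr), \label{tail2}
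\end{equation}
which implies (\ref{tail}). By (\ref{F1}) we may assume that $|\xi|$ is below a
small constant. The idea is to modify the transverse path locally, in the spirit
of the treatment of the averaged propagator in \cite{CGPS}.

Put $h=|\xi|^{-2/3}$ and $s=h^2$, and cut $Y$ into $M=\lfloor t/s\rfloor$ pieces
$[js,(j+1)s]$, $0\le j<M$, and a remainder. For piece $j$ define
\[
c_j=\tfrac12(Y_{js}+Y_{(j+1)s}),\qquad J_j=\{y:|y-c_j|\le h\},\qquad
Z_j=\int_{js}^{(j+1)s}(Y_u-c_j)\,\dd u .
\]
Call the piece good if it stays in the window $J_j$ and $|Z_j|\ge h^3/2$. By the
invariance principle a piece of the free walk is good with probability at least
$c_0>0$, uniformly for large $h$. Let $N$ be the largest number of good pieces
with pairwise disjoint windows.

The flip $Y_{js+u}\to2c_j-Y_{(j+1)s-u}$, $0\le u\le s$, reverses the order of the
steps in piece $j$. It preserves the loop measure, the windows and the property
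of being good, and it changes the sign of $Z_j$. Select $N$ good pieces with
disjoint windows by a rule that depends only on these invariant data, and flip
each of them independently with probability $1/2$. In a selected window $J_j$ the
function $\Xi$ depends only on the $j$th flip, and the two possible values of
$\sum_{y\in J_j}(y-c_j)\Xi(y)$ differ by $2|Z_j|\ge h^3$. At least one of them has
modulus $\ge h^3/2$. Since $\sum_{J_j}(y-c_j)^2\le3h^3$, the Cauchy--Schwarz
inequality gives $\sum_{J_j}\Xi^2\ge h^3/12$ for that orientation, and hence
\[
\sum_{y\in J_j}\min(\Xi(y)^2\sin^2\xi,1)\ge\min(h^3\sin^2\xi/12,1)\ge c .
\]
Averaging (\ref{F2}) over the flips and using (\ref{ac}) we obtain
$\E F_t(\xi)\le C\langle\vartheta^N\rangle$ with a constant $\vartheta<1$.

To estimate $N$, continue the free walk beyond time $t$. Let $j_1=0$, and let
$j_{i+1}$ be the first $j>j_i$ for which $Y_{js}$ is farther than $4h$ from all
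of $Y_{j_1s},\ldots,Y_{j_is}$. The good pieces among $j_1,j_2,\ldots$ have
disjoint windows. By the strong Markov property these pieces are good
independently, each with probability at least $c_0$.

Put $m=\lceil M^{1/4}\rceil$. In each of the first $m$ stages at most $9hm$ sites
are excluded. From any starting point, the walk is on an excluded site after
$m'=\lceil Cm^2\rceil$ pieces with probability at most $9hm\,g_{m's}(0)$, which is
$\le1/2$ for a suitable $C$. Thus ${\rm Prob}(j_{i+1}-j_i>lm')\le2^{-l}$ for
$i<m$ and $l=1,2,\ldots$. If $j_m\ge M$, one of these gaps is at least $M/m$, and
this has probability at most $C\exp(-cM^{1/4})$. Therefore
\[
\langle\vartheta^N\rangle\le C\ee^{-cM^{1/4}}+(1-c_0(1-\vartheta))^m
\le C\ee^{-cM^{1/4}} .
\]
As $M=\lfloor t|\xi|^{4/3}\rfloor$, this is (\ref{tail2}).

\medskip
We can now collect the results. For $d=2$, (\ref{mom}) and (\ref{tail2}) give
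$\E\mathcal F(\kappa)\le C\exp(-c|\kappa|^{1/3})$. Since
$\mathcal F^m\le\mathcal F$, Minkowski's inequality shows that all moments of $R$
are finite. Moreover $R>0$, as $\mathcal F$ is continuous and $\mathcal F(0)=1$.

In both dimensions $w_t\int F_t\,\dd\xi$ is the sum of a term bounded by $2K$ and
a term whose mean is small by (\ref{tail}). It is therefore uniformly integrable,
and it converges in distribution to $\int\mathcal F\,\dd\kappa$. From (\ref{QF})
we get
\begin{equation}
(8\pi t)^{1/2}(4\pi\sigma^2t^{3/2})^{1/2}\,Q_t\longrightarrow R\quad(d=2),\qquad
8\pi t\,(2ft\ln t)^{1/2}\,Q_t\longrightarrow1\quad(d=3), \label{Qlim}
\end{equation}
in distribution and with uniform integrability. In particular $q(t)$ is
asymptotically proportional to $t^{-5/4}$ for $d=2$ and to
$t^{-3/2}(\ln t)^{-1/2}$ for $d=3$, so that (ii) holds. By (\ref{gamma}),
$t^{-1}\int_0^t\gamma$ is $O(t^{-1}\ln t)$ for $d=2$ and $O(t^{-1})$ for $d=3$,
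so that (iii) holds as well.

\section{Density difference and coexistence of the species}\label{diff}

We now restore the reaction and assume only (i)--(iii). Given the configuration
at time $t$, define the smoothed densities
\begin{equation}
\alpha_s(\rr)=\sum_{\rr'}a_t(\rr')p_s(\rr',\rr),\qquad
\beta_s(\rr)=\sum_{\rr'}b_t(\rr')p_s(\rr',\rr).
\end{equation}
They are the mean densities that would be found at time $t+s$ if the reaction
were switched off at time $t$. By (\ref{mt}) both have average $n(t)$. For a
smoothing time $\tau>0$ put $\Psi=\alpha_\tau(\oo)-\beta_\tau(\oo)$ and
$m_s=\min(\alpha_s,\beta_s)$. Then
\begin{equation}
n(t)=\tfrac12\E|\Psi|+\E\,m_\tau(\oo). \label{split}
\end{equation}
The heuristic derivations of (\ref{TW}) amount to neglecting the last term and
calculating $\Psi$ from the initial state. We bound the error in each of these
two steps.

\medskip\noindent\emph{Coexistence.}
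We claim that for all $t\ge0$ and $\tau>0$
\begin{equation}
\E\,m_\tau(\oo)\le24\,[\,n(t)-n(t+2\tau)\,]+\frac{G}{\tau},\qquad
G=\frac1k+\int_0^\tau\gamma(s)\,\dd s . \label{coex}
\end{equation}
That coexistence forces annihilation is a central idea of Bramson and Lebowitz
\cite{BL1,BL2}. The version given here is designed to need no lower bound on the
propagator.

Condition on the flow and on the history up to time $t$, and consider only the
particles alive at that time. Mark each of their encounters at site $\rr$ and
time $t+s$, $\tau\le s\le2\tau$, independently with probability $\theta_s(\rr)$,
where
\[
k\,\theta_s(\rr)=\frac1{6\max\{\tau\alpha_s(\rr),\,\tau\beta_s(\rr),\,G\}} .
\]
Note that $\theta_s\le1/6$. The free paths are independent, so marked encounters
occur at $(\rr,t+s)$ with intensity
\begin{equation}
k\theta_s\alpha_s\beta_s=\frac16\min\Bigl\{\frac{m_s}\tau,
\frac{\alpha_s\beta_s}G\Bigr\}\ge\frac1{6\tau}\Bigl(m_s-\frac G\tau\Bigr).
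\label{int}
\end{equation}
For the inequality it suffices to consider $m_s\ge G/\tau$, in which case
$\alpha_s\beta_s/G\ge m_s/\tau$.

Given a marked encounter at $(\rr,t+s)$, the Markov property bounds the mean
number of later marked encounters involving one of its two particles by
\[
\int_s^{2\tau}\dd u\sum_{\rr'}k\theta_u(\rr')\,p_{u-s}(\rr,\rr')
\bigl[\beta_u(\rr')+\alpha_u(\rr')+p_{u-s}(\rr,\rr')\bigr]
\le\frac16+\frac16+\frac16 .
\]
The three terms count encounters of the A particle with other B particles, of the
B particle with other A particles, and of the same pair. Call a marked encounter
\emph{final} if neither particle has a later one. Final encounters thus have at
least half the intensity (\ref{int}).

Two different final encounters have no particle in common, and just after any
encounter at least one of its particles is dead. By (\ref{mt}) the density of
final encounters is therefore at most the density $2[n(t)-n(t+2\tau)]$ of
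particles that die between $t$ and $t+2\tau$. This gives
\[
2[n(t)-n(t+2\tau)]\ge\frac1{12\tau}\int_\tau^{2\tau}
\Bigl(\E\,m_s(\oo)-\frac G\tau\Bigr)\dd s .
\]
Finally $m_{s+u}(\oo)\ge\sum_\rr m_s(\rr)p_u(\rr,\oo)$, so $\E\,m_s(\oo)$ is
non-decreasing in $s$ by (\ref{mt}). This proves (\ref{coex}).

\medskip\noindent\emph{Memory of the initial state.}
Put $T=t+\tau$ and
\begin{equation}
\Psi_0=\sum_\rr\bigl(a_0(\rr)-b_0(\rr)\bigr)p_T(\rr,\oo),\qquad
\E_v\Psi_0^2=2n_0Q_T .
\end{equation}
For each particle $i$, $N_i(s)=p_{T-s}(X_i(s),\oo)$ is a bounded martingale in
$s\le T$. The martingales of different particles are orthogonal, because the free
paths are independent. Let $\zeta_i$ be the time of annihilation of particle $i$,
which is a stopping time, and let $e_i=+1$ for A and $-1$ for B particles. Two
particles that annihilate each other do so at the same site, and their stopped
martingales are equal from then on. Hence
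\begin{equation}
\Psi-\Psi_0=\sum_ie_i\bigl[N_i(\min(t,\zeta_i))-N_i(0)\bigr]. \label{mart}
\end{equation}
The sum converges absolutely, since $\E_v\sum_iN_i(\min(t,\zeta_i))=2n_0$.

Stopping preserves orthogonality and can only reduce the mean square of an
increment. Splitting the increments at any time $s\le t$ we get
\begin{align*}
\E_v(\Psi-\Psi_0)^2&\le\E_v\sum_i\bigl[N_i(s)^2-N_i(0)^2\bigr]
+\E_v\sum_{i:\,\zeta_i>s}N_i(t)^2\\
&=2n_0(Q_{T-s}-Q_T)+2\sum_\rr\varphi(\rr)\,p_\tau(\rr,\oo)^2 ,
\end{align*}
where $\varphi(\rr)=\sum_{\rr'}n_v(\rr',s)p_{t-s}(\rr',\rr)$. This function
satisfies $0\le\varphi\le n_0$ and $\E\varphi(\oo)=n(s)$. Averaging over the flow
with (\ref{mt}) gives
\begin{equation}
\E(\Psi-\Psi_0)^2\le2n_0\,[\,q(T-s)-q(T)\,]
+2\,\E\bigl(\varphi(\oo)\tilde Q_\tau\bigr). \label{var}
\end{equation}

We use (\ref{var}) twice. For $s=0$ it gives
$\E(\Psi-\Psi_0)^2\le2n_0q(\tau)$, and hence $\E|\Psi|\le2\sqrt{2n_0q(\tau)}$.
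Insert this and (\ref{coex}) into (\ref{split}). The density is non-increasing,
so letting first $t\to\infty$ and then $\tau\to\infty$ shows that $n(t)\to0$.

Now fix $\delta>0$ and take $\tau=\delta t$, $s=\sqrt t$. The first term in
(\ref{var}) is $o(q(t))$ by (ii) and the monotonicity of $q$. In the second term
we have, for every $K$,
\[
\E\bigl(\varphi(\oo)\tilde Q_\tau\bigr)\le Kq(\tau)\,n(\sqrt t)
+n_0\,\E\bigl(\tilde Q_\tau;\ \tilde Q_\tau>Kq(\tau)\bigr),
\]
and this too is $o(q(t))$ by uniform integrability. Thus
$\E|\Psi-\Psi_0|=o(\sqrt{q(t)})$.

In a fixed flow $\Psi_0$ is a sum of independent terms. The mean central limit
theorem \cite{Gol} implies that a sum $S$ of independent centred variables $S_j$,
with total variance $\varsigma^2$, satisfies
\[
\bigl|\,\E|S|-\varsigma\sqrt{2/\pi}\,\bigr|\le C\varsigma^{-2}\sum_j\E|S_j|^3 .
\]
Countable sums are covered by passing to the limit. For $\Psi_0$ the right-hand
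side is at most $C\sum_\rr p_T(\rr,\oo)^3/Q_T\le C\gamma(T)$, which is
$o(\sqrt{q(t)})$ by (iii). We conclude that for $\tau=\delta t$, with $\delta$
fixed,
\begin{equation}
\E\,\Bigl|\,\tfrac12\E_v|\Psi|-\sqrt{n_0Q_T/\pi}\,\Bigr|
=o\bigl(\sqrt{q(t)}\bigr). \label{clt}
\end{equation}

\section{Long-time decay of the density}\label{decay}

Write $\mu(t)=\sqrt{q(t)}$ and $H(t)=\E\sqrt{n_0Q_t/\pi}$. Fix a small $\delta>0$
and put $\tau=\delta t$, $T=t+\tau$ and $\lambda=1+2\delta$. In what follows the
constants do not depend on $\delta$. Since $Q_t$ is non-increasing, (ii) gives
\begin{equation}
0\le H(t)-H(T)\le H(t)-H(\lambda t)\le C\sqrt{q(t)-q(\lambda t)}
\le\bigl(C\sqrt\delta+o(1)\bigr)\mu(t). \label{H}
\end{equation}
By (\ref{clt}) we have $\frac12\E|\Psi|=H(T)+o(\mu)$. Equations (\ref{split}) and
(\ref{H}) then yield the lower bound
\[
n(t)\ge H(t)-\bigl(C\sqrt\delta+o(1)\bigr)\mu(t).
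\]

For the upper bound note that $G/\tau=o(\mu(t))$ by (ii) and (iii). Equations
(\ref{split}) and (\ref{coex}) therefore give
\[
24\,n(\lambda t)\le23\,n(t)+H(t)+o(\mu(t)).
\]
In terms of the relative excess $\Delta(t)=\max(n(t)-H(t),0)/\mu(t)$ this
implies, with (\ref{H}),
\begin{equation}
\Delta(\lambda t)\le\bigl(\lambda^\nu+o(1)\bigr)
\Bigl(\frac{23}{24}\Delta(t)+C\sqrt\delta+o(1)\Bigr).
\end{equation}
For small $\delta$ the coefficient of $\Delta(t)$ is eventually below $47/48$.
Since $\Delta$ is bounded on bounded intervals, iteration gives
$\limsup\Delta(t)\le C\sqrt\delta$. As $\delta$ is arbitrary,
\begin{equation}
n(t)=H(t)+o(\mu(t)). \label{ann}
\end{equation}

To pass to a fixed flow, observe that $n_v(\oo,T)$ and $\frac12\E_v|\Psi|$ are
both bounded above by $\E_v\alpha_\tau(\oo)=\E_v\beta_\tau(\oo)$, whose average
is $n(t)$. Hence, by (\ref{clt}), (\ref{H}) and (\ref{ann}),
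\[
\E\,\bigl|\,n_v(\oo,T)-\tfrac12\E_v|\Psi|\,\bigr|
\le[n(t)-n(T)]+[n(t)-\tfrac12\E|\Psi|]
\le\bigl(C\sqrt\delta+o(1)\bigr)\mu(t).
\]
Combining this with (\ref{clt}) and letting $\delta\to0$ proves (\ref{main}).

For the layered flow we insert (\ref{Qlim}) into (\ref{main}). Uniform
integrability allows us to take the average of $\sqrt{Q_t}$ in the limit. After
restoring $D$ we obtain (\ref{d2}), (\ref{d3}) and (\ref{fluct}).

It remains to examine the random variable $R$. Its moments follow from
(\ref{mom}) by a Gaussian integration over the $\kappa_j$:
\begin{equation}
\E R^m=\biggl\langle\Bigl[\det_{1\le i,j\le m}
\frac{(\Lambda_i,\Lambda_j)}{2\sigma_0^2}\Bigr]^{-1/2}\biggr\rangle_\circ .
\label{det}
\end{equation}
For $m=2$ the determinant is strictly smaller than the product of its diagonal
entries whenever $(\Lambda_1,\Lambda_2)\ne0$. This event has positive
probability. Indeed, $\langle(\Lambda_1,\Lambda_2)^2\rangle_\circ$ is the squared
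Hilbert--Schmidt norm of the kernel $\langle\Lambda(y)\Lambda(y')\rangle_\circ$,
whose trace $V=\langle\|\Lambda\|^2\rangle_\circ$ is positive by (\ref{V}) below.
Thus $\E R^2>(\E R)^2$, and the limit in (\ref{fluct}) is not constant.

The trace can be calculated exactly. The two paths form a Brownian bridge of
duration $2$. The difference of two of its points, separated by a time $u$, has
density $[2\pi u(2-u)]^{-1/2}$ at zero. After folding $u\to2-u$, pairs of points
on the same half carry the weight $4(1-u)\,\dd u$ and pairs on different halves
the weight $-4u\,\dd u$, with $0<u<1$. Therefore
\begin{equation}
V=4\int_0^1\frac{(1-2u)\,\dd u}{[2\pi u(2-u)]^{1/2}}
=\sqrt{\frac2\pi}\,(4-\pi),\qquad
\frac V{2\sigma_0^2}=\frac{3\sqrt2}8\,(4-\pi). \label{V}
\end{equation}

To derive (\ref{bound}) we use an inequality of Hodges and Lehmann \cite{HL}. A
probability law with variance $s^2$ and characteristic function $\phi$ satisfies
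\begin{equation}
\int|\phi(\kappa)|^2\,\frac{\dd\kappa}{2\pi}\ge\frac3{5\sqrt5\,s}. \label{HL}
\end{equation}
For completeness: if the left-hand side is finite, it equals $\|P\|^2$ for a
density $P$, which we may centre. The function $U(x)=\max(5s^2-x^2,0)$ has
$(P,U)\ge4s^2$ and $\|U\|^2=\frac{16}{15}(5s^2)^{5/2}$, and (\ref{HL}) follows
from the Cauchy--Schwarz inequality.

Let $\rho(\dd y)$ be the law of the common end point of the two paths. Given $W$
and this end point $y$, the variables $\int L\,\dd W$ and $\int L'\,\dd W$ are
independent and have the same characteristic function $\phi_y$ and variance
$s_y^2$. Thus $\mathcal F=\int\rho(\dd y)|\phi_y|^2$, and
$\E\int\rho(\dd y)s_y^2=V/2$. By (\ref{HL}) and Jensen's inequality
\[
R\ge\frac{6\sqrt\pi\,\sigma_0}{5\sqrt5}\int\frac{\rho(\dd y)}{s_y}
\ge\frac{6\sqrt\pi\,\sigma_0}{5\sqrt5}
\Bigl(\int\rho(\dd y)\,s_y^2\Bigr)^{-1/2}.
\]
Taking the square root and applying Jensen's inequality to the average over $W$
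we arrive at
\begin{equation}
A^4\ge\frac{36\pi}{125}\,\frac{2\sigma_0^2}V
=\frac{48\sqrt2\,\pi}{125\,(4-\pi)},
\end{equation}
which is (\ref{bound}).

\section{Summary and discussion}\label{concl}

We have shown that the long-time density of the $A+B\rightarrow\emptyset$
reaction in an incompressible flow with the properties (i)--(iii) is fixed by a
single quantity of the non-interacting problem. For vanishing flow and $d\le3$,
relation (\ref{main}) reduces to (\ref{TW}). For the layered flow it establishes
the decay laws proposed in \cite{Oer} in $d=2$ and $d=3$, and it replaces the
first-order amplitude by the exact expression $A=\E\sqrt R$. The result does not
depend on the reaction rate, and within the class of velocity distributions
considered it depends on them only through $f$.

The connection with the $\epsilon$-expansion can be seen from the following
formal calculation, which plays no part in the proofs. If the overlaps in
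(\ref{det}) are replaced by their mean values, $R$ becomes deterministic and $A$
becomes $(V/2\sigma_0^2)^{-1/4}$. With $2-\epsilon$ transverse dimensions the
power $1/2$ in the integrand of (\ref{V}) is replaced by $1-\epsilon/2$, and
$\sigma_0^2=8(4\pi)^{\epsilon/2-1}/(\epsilon(2+\epsilon))$. The integral then
gives
\begin{equation}
\Bigl(\frac V{2\sigma_0^2}\Bigr)^{-1/4}
=\Bigl[\Bigl(1+\frac\epsilon2\Bigr)\Bigl(2^{1-\epsilon/2}
-2^{\epsilon/2}\frac{\Gamma(1+\epsilon/2)^2}{\Gamma(1+\epsilon)}\Bigr)
\Bigr]^{-1/4}
=1+\frac\epsilon8(3\ln2-1)+O(\epsilon^2).
\end{equation}
This reproduces the coefficient in (\ref{oer}). At $\epsilon=1$ the full
expression equals $1.217$, and the rigorous bound (\ref{bound}) shows that the
true amplitude exceeds the first-order value by more than $4.6\%$.

Transport coefficients in planar layered flows are known to fluctuate from sample
to sample \cite{CK}. According to (\ref{fluct}) the same is true of the density
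in a given layer, whose relative fluctuations never die out. In a simulation the
amplitude (\ref{d2}) should therefore be compared with an average over many
samples, or over a transverse distance much larger than $(Dt)^{1/2}$.

Some questions remain open. We have neither a closed form nor a numerical upper
bound for $A$. H\"older's inequality gives
$(\E R)^{3/2}(\E R^2)^{-1/2}\le A\le(\E R)^{1/2}$, so a numerical evaluation of
(\ref{det}) for one and two loops would enclose it. The proof gives no rate of
convergence. It also requires that both species move by the same rules, since
otherwise the cancellation leading to (\ref{mart}) fails.

\begin{thebibliography}{99}
\bibitem{OZ} Ovchinnikov A A and Zeldovich Ya B 1978 \emph{Chem. Phys.}
\textbf{28} 215
\bibitem{TW} Toussaint D and Wilczek F 1983 \emph{J. Chem. Phys.} \textbf{78}
2642
\bibitem{LC} Lee B P and Cardy J 1995 \emph{J. Stat. Phys.} \textbf{80} 971;
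correction in arXiv:cond-mat/9612070
\bibitem{BL1} Bramson M and Lebowitz J L 1991 \emph{J. Stat. Phys.} \textbf{62}
297
\bibitem{BL2} Bramson M and Lebowitz J L 2001 \emph{Ann. Appl. Probab.}
\textbf{11} 121
\bibitem{HB} Howard M J and Barkema G T 1996 \emph{Phys. Rev.} E \textbf{53} 5949
\bibitem{DP} Deem M W and Park J-M 1998 Reactive turbulent flow in
low-dimensional, disordered media, arXiv:cond-mat/9806195
\bibitem{MdM} Matheron G and de Marsily G 1980 \emph{Water Resour. Res.}
\textbf{16} 901
\bibitem{BGKPR} Bouchaud J-P, Georges A, Koplik J, Provata A and Redner S 1990
\emph{Phys. Rev. Lett.} \textbf{64} 2503
\bibitem{Oer} Oerding K 1996 The $A+B\rightarrow\emptyset$ annihilation reaction
in a quenched random velocity field, arXiv:cond-mat/9605162
\bibitem{KS} Kesten H and Spitzer F 1979 \emph{Z. Wahrsch. Verw. Gebiete}
\textbf{50} 5
\bibitem{CGPS} Castell F, Guillotin-Plantard N, P\`ene F and Schapira B 2011
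\emph{Ann. Probab.} \textbf{39} 2079
\bibitem{Ng} Nguyen T-M 2026 Superdiffusive invariance principles for the 3D
Manhattan walk and the Matheron--de Marsily model, arXiv:2612.38053
\bibitem{CRS} Cabezas M, Rolla L T and Sidoravicius V 2018 \emph{Probab. Theory
Relat. Fields} \textbf{170} 587
\bibitem{LeD} Le Doussal P 1992 \emph{J. Stat. Phys.} \textbf{69} 917
\bibitem{Bol} Bolthausen E 1989 \emph{Ann. Probab.} \textbf{17} 108
\bibitem{Gol} Goldstein L 2010 \emph{Ann. Probab.} \textbf{38} 1672
\bibitem{HL} Hodges J L and Lehmann E L 1956 \emph{Ann. Math. Statist.}
\textbf{27} 324
\bibitem{CK} Clincy M and Kinzelbach H 2001 Stratified disordered media: exact
solutions for transport parameters and their self-averaging properties,
arXiv:cond-mat/0105352
\end{thebibliography}

\end{document}
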